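\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf e}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\he}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Random outerplanar maps with arbitrary independent link-weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stufler showed that first-passage percolation on large outerplanar maps converges to the continuum random tree if the link-weights have exponential moments, and bounded the tail of the diameter from above. We remove all assumptions on the link-weights. We give matching upper and lower bounds for the tail of the diameter, with constants that do not depend on their law. For an arbitrary sequence of laws, we give necessary and sufficient conditions for Gromov--Hausdorff convergence and identify all limits. Both results involve a sum of about $\log\log n$ quantiles, which is not detected by typical distances or by the largest link-weight.
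\end{abstract}
\maketitle

\section{Introduction and main results}

Aldous' continuum random tree (CRT) \cite{Al} describes the global shape of many random graphs that are not trees. Caraceni \cite{Ca} proved this for uniform simple outerplanar maps, using an encoding by Bonichon, Gavoille and Hanusse \cite{BGH}. Stufler found a second encoding, by decorated trees, and used it to treat subclasses and first-passage percolation. We quote his main result; the parameter $\nu$ is recalled below.

\begin{theorem}[{\cite[Thm. 1.2]{St17}}]\label{te:old}
Let $\bM_n$ be uniform among the $n$-vertex maps of a block-stable class of rooted simple outerplanar maps with $\nu>1$. Give its edges i.i.d.\ positive weights with finite exponential moments. Let $d$ be the first-passage metric and $\Di_n$ its diameter. Then $(\bM_n,\kappa n^{-1/2}d)$ converges in distribution to the CRT for some $\kappa>0$, and $\Pr(\Di_n\ge x)\le C(e^{-cx^2/n}+e^{-cx})$.
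\end{theorem}

This was extended to general enriched trees in \cite{St20}, again under exponential moments. More is known when the map is itself a conditioned Galton--Watson tree and the law of the weights is fixed. Durrett, Kesten and Waymire \cite{DKW} found the limit of the weighted height when the tail of the weights is $o(x^{-2})$, asymptotic to $cx^{-2}$, or heavier and regularly varying. Janson and Marckert \cite{JM} and Marzouk \cite[Thm. 2]{Ma} proved functional limits under the optimal tail condition, and obtained limits with Poissonian ``hairs'' for heavier tails; see also \cite{ADGM}. Here we determine both the tail of the diameter and the scaling limits for all link-weights, whose law may also depend on $n$.

We first describe the model. A \emph{block} is a rooted non-separable simple outerplanar map, that is, a single edge or an edge-rooted dissection of a polygon. Fix a number $\omega(B)\ge0$ for each block $B$. Let $\bM_n$ be a random rooted simple outerplanar map with $n$ vertices, with probabilities proportional to the product of $\omega$ over its blocks, which are rooted as in \cite{St17}. Theorem~\ref{te:old} concerns the case $\omega\in\{0,1\}$. With $|B|$ the number of vertices, set
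\[
\phi(z)=\Big(1-\sum_B\omega(B)z^{|B|-1}\Big)^{-1},\qquad \psi(z)=z\phi'(z)/\phi(z),
\]
and let $\nu$ be the limit of $\psi$ at the radius of convergence of $\phi$. For $\nu\ge1$ define $\tau$ by $\psi(\tau)=1$. Let $\xi$ have generating function $\phi(\tau z)/\phi(\tau)$, variance $\sigma^2$ and span $\mathbf s$. Then $\Ex\xi=1$, and $\xi$ has exponential moments if $\nu>1$. We only consider $n\ge2$ for which $\bM_n$ exists; these include all large $n\equiv1 \bmod \mathbf s$. Set $m=1$ if the single edge has positive $\omega$-weight. Otherwise the maps have no bridges, and we set $m=2$. Our standing hypothesis is
\begin{equation}\label{H}\tag{H}
\nu>1,\qquad\text{or}\qquad \nu=1,\ \sigma^2<\infty\text{ and }m=1 .
\end{equation}

The edges receive independent copies of a \emph{link-weight} $\iota$ with values in $[0,\infty)$. Points at distance zero are identified. Let $W$ be the minimum of $m$ independent copies of $\iota$, and put
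\[
G(x)=\Pr(W>x)=\Pr(\iota>x)^m,\qquad Q(u)=\inf\{x\ge0: G(x)\le u\},
\]
\[
A_n=\sum_{2\le j\le\log_2\log_2n}Q\big(n^{-1/2-2^{-j}}\big).
\]
Take independent copies $W_1,W_2,\dots$ of $W$, and an independent $L_n\in\{0,\dots,n\}$ with $\Pr(L_n\ge k)=e^{-k^2/n}$ for $0\le k\le n$. Write $\Sigma_k=W_1+\dots+W_k$ and
\[
Y_n=\Sigma_{L_n}+\max_{i\le n}W_i+A_n .
\]

\begin{theorem}\label{te:tail}
Assume \eqref{H}. There is a constant $C$, depending only on $\omega$, such that for every law of $\iota$, every $n$ and every $x\ge0$,
\[
C^{-1}\,\Pr(Y_n>Cx)\le\Pr(\Di_n>x)\le C\,\Pr(Y_n>x/C).
\]
\end{theorem}

If $\iota$ has exponential moments, then $A_n=O(\log^2n)$, and Chernoff's bound gives the tail-bound of Theorem~\ref{te:old}. The first two summands of $Y_n$ account for one long path and one heavy cut. The third accounts for paths that collect many moderately rare weights. For example, if $\iota\in\{0,1\}$ and $G(0)=n^{-1/2}$, then the first two summands have bounded mean, but $\Ex\Di_n$ has order $\log\log n$.

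To describe the scaling limits, call a finite sequence of blocks glued at their root vertices a \emph{patch}. Its size is its number of non-root vertices. The random patch $\mP$ has size $\xi$ and, given its size, probabilities proportional to the product of the $\omega$-weights. The pointed patch $\mP^*$ is defined by $\Pr(\mP^*=(P,v))=\Pr(\mP=P)$ for each non-root vertex $v$ of $P$. Let $\eta$ be the first-passage distance from the root of $\mP^*$ to its marked vertex. Let $\gamma\in(0,\infty)$ be the expected number of sets of $m$ edges whose deletion disconnects $\mP$.

Let $\CRT$ be the CRT coded by a standard Brownian excursion $\mathsf e$. Take $b\ge0$ and a measure $\Lambda$ on $(0,\infty)$ with $\Lambda(x,\infty)<\infty$ for all $x>0$. Let $(t_i,x_i)$ be the points of an independent Poisson process on $[0,1]\times(0,\infty)$ with intensity $\gamma\,dt\,\Lambda(dx)$. Multiply the metric of $\CRT$ by $2b/\sigma$. For each $i$, attach a segment of length $x_i$ to the point coded by $t_i$, and keep only its tip. We denote the resulting compact space by $\cX(b,\Lambda)$. For $b=0$ it is a star.

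In the next theorem any rescaling is absorbed into the link-weights.

\begin{theorem}\label{te:limit}
Assume \eqref{H}. Give $\bM_n$ link-weights with an arbitrary law depending on $n$, and define $G_n$, $Q_n$, $A_n$ and $\eta_n$ from that law. Then $(\bM_n,d)$ converges in distribution in the Gromov--Hausdorff sense if and only if, for some $b$ and $\Lambda$ as above,
\begin{enumerate}[\quad(i)]
\item $nG_n(x)\to\Lambda(x,\infty)$ for every $x>0$ that is not an atom of $\Lambda$,
\item $\sqrt n\,\Ex[\eta_n\wedge1]\to b$,
\item $A_n\to0$.
\end{enumerate}
The limit is then $\cX(b,\Lambda)$. The same holds along any subsequence.
\end{theorem}

Condition (iii) does not follow from (i) and (ii), as one sees by dividing the weights in the example above by $\log\log n$. For a fixed law we obtain a complete classification.

\begin{corollary}\label{co:fixed}
Assume \eqref{H} and fix $\iota$ with $\Pr(\iota>0)>0$. There are $a_n>0$ such that $(\bM_n,d/a_n)$ has a distributional limit other than a single point if and only if one of the following holds.
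\begin{enumerate}[\quad(a)]
\item $x^2G(x)\to\lambda\in[0,\infty)$. Then $a_n=\sqrt n$ gives the limit $\cX(\Ex\eta,\Lambda)$ with $\Lambda(x,\infty)=\lambda x^{-2}$.
\item $x^2G(x)\to\infty$ and $G$ varies regularly with index $-\alpha\in[-2,0)$. Then $a_n=Q(1/n)$ gives the limit $\cX(0,\Lambda)$ with $\Lambda(x,\infty)=x^{-\alpha}$.
\end{enumerate}
The CRT is a limit for some $(a_n)$ if and only if $\Pr(\iota>x)=o(x^{-2/m})$. In that case, with $\kappa=\sigma/(2\Ex\eta)$, we have $\Ex\Di_n^p\sim\kappa^{-p}n^{p/2}\,\Ex[\Di(\CRT)^p]$ for every $p>0$ with $\Ex W^p<\infty$, and $\Ex\Di_n^p=\infty$ for all other $p>0$.
\end{corollary}

\subsection{Remarks on the hypothesis}
Face-weighted outerplanar maps have $m=1$. So the case $\iota=1$ of Corollary~\ref{co:fixed} gives the CRT limit for $\nu=1$ and $\sigma<\infty$ anticipated by Stef\'ansson and Stufler \cite[Sec. 3.3]{SS}. Under that assumption, an upper tail-bound for the graph diameter is given in \cite{St20}, and a CRT limit for block-weighted general planar maps in \cite{St26}. For $m=2$, finite variance is not enough: Section~\ref{sec:counter} gives an example where both theorems fail. We do not treat $\nu<1$ or $\sigma=\infty$, where other limits appear even for the graph metric \cite{SS}.

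\section{Outerplanar maps as decorated trees}

By \cite[Thm. 2.1]{St17}, rooted simple outerplanar maps with $n$ vertices correspond bijectively to plane trees with $n$ vertices in which each vertex $v$ carries a patch $\mP_v$ whose size is the outdegree of $v$. The map is recovered by identifying the root of $\mP_v$ with $v$, and its other vertices with the children of $v$.

Let $\cT$ be the decorated Galton--Watson tree whose vertices receive independent copies of $\mP$. A given decorated tree with $n$ vertices has probability $\tau^{n-1}\phi(\tau)^{-n}$ times the $\omega$-weight of its map. Hence $\cT$ conditioned on having $n$ vertices, denoted by $\cT_n$, encodes $\bM_n$. We give each edge $e$ an independent uniform label $U_e\in(0,1)$ and set $\iota_e=Q(U_e^m)$. This has the right law, since $Q(u)>x$ if and only if $u<G(x)$. The labels are part of the decoration, but conditioning on $\bM_n$ will mean conditioning on the map without its labels.

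We write $o$ for the root, $\he(v)$ for the height of $v$ in the tree, and $\cT(v)$ for the fringe subtree at $v$. Each vertex counts as its own ancestor. Two vertices are \emph{comparable} if one is an ancestor of the other, and a \emph{segment} is the set of vertices on the tree path between two comparable vertices. We use the following \emph{branching property}. Suppose pairwise incomparable vertices are selected by a rule that is unaffected when their fringe subtrees are replaced by others of the same sizes. Given the rest of the tree and these sizes $n_j$, the fringe subtrees are independent copies of the $\cT_{n_j}$.

Consider a patch with $r$ edges. By outerplanarity, $r$ lies between its size and twice its size. If its link-weights are $w_1\ge\dots\ge w_r$, set $Z=\sum_{i\ge m}w_i$. Deleting $m-1$ edges leaves the patch connected, so
\begin{equation}\label{eq:Z}
\text{diameter of the patch}\le Z\le\sum_{F}W_F,\qquad W_F:=\min_{e\in F}\iota_e,
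\end{equation}
where $F$ ranges over the sets of $m$ edges. The patch is \emph{$a$-large} if at least $m$ of its link-weights exceed $a$. Given the patch, this has probability at most $r^mG(a)$. If it is not $a$-large, then truncating the link-weights at $a$ does not change $Z$. We write $r_v,Z_v$ for the values in $\mP_v$, and $r(I),Z(I)$ for their sums over a segment $I$. Distances add up along the patches that a path must traverse, so
\begin{equation}\label{eq:DZ}
\Di_n\le2\max_IZ(I).
\end{equation}

For lower bounds, fix a block $B_0$ with $\omega(B_0)>0$ and a non-root vertex $v_0$ of degree $m$ in it. For $m=1$ we take the single edge. For $m=2$ any block of positive weight will do, since a dissection has at least two vertices of degree two. A vertex $v$ is a \emph{gate} if the patch of its parent is $B_0$ and $v$ is in the position of $v_0$. Exactly $m$ edges of the map leave $\cT(v)$ in this case. Let $U_v$ be the $m$th power of their largest label, so that their smallest link-weight is $W_v=Q(U_v)$. Given $\bM_n$, the $U_v$ are independent and uniform. Distinct gates use disjoint sets of edges, hence
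\begin{equation}\label{eq:gates}
d(u,w)\ge\sum\{W_v: v\text{ is a gate and an ancestor of $w$, but not of $u$}\}.
\end{equation}

\section{Proofs of Theorems~\ref{te:tail} and \ref{te:limit}}

Unless stated otherwise, $c,C>0$ denote constants that depend only on $\omega$ and may change from line to line. Let $r$ and $r^*$ be the numbers of edges of $\mP$ and $\mP^*$. By \eqref{H}, both $\Ex r^{m+1}$ and $\Ex (r^*)^m$ are finite, and $r^*$ has exponential moments if $m=2$.

\subsection{Estimates for the conditioned tree}
Let $S_N$ be a sum of $N$ independent copies of $\xi-1$. Let $f_N(j)$ be the probability that $j$ independent copies of $\cT$ have $N$ vertices in total. The Otter--Dwass formula and the local limit theorem (see \cite{Ja}) give
\begin{equation}\label{eq:dwass}
f_N(j)=\frac jN\Pr(S_N=-j)\le CjN^{-3/2},\qquad f_n(1)\ge cn^{-3/2}.
\end{equation}
By \cite[Thms. 1.1 and 1.2]{ADJ}, the height and the width of $\cT_n$ exceed $x$ with probability at most $Ce^{-cx^2/n}$. Let $v_1,\dots,v_n$ be the vertices in depth-first order. By \cite{Al,Du}, in distribution for the uniform norm,
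\begin{equation}\label{eq:height}
\big(\sigma\,\he(v_{1\vee\lceil nt\rceil})/(2\sqrt n)\big)_{0\le t\le1}\to\mathsf e .
\end{equation}

The next lemma collects standard consequences. It only requires $\sigma<\infty$.

\begin{lemma}\label{le:tree}
\begin{enumerate}[(a)]
\item The depth-first list of patches of $\cT_n$ is a cyclic shift of a sequence whose first $\lceil n/2\rceil$ entries have density at most $C$ with respect to independent copies of $\mP$, as do its last $\lceil n/2\rceil$ entries. Any string of consecutive entries that is the depth-first list of a tree encodes a fringe subtree of $\cT_n$.
\item If $f\ge0$ and $\Ex f(\mP)<\infty$, then $\Ex\sum_vf(\mP_v)\le Cn\,\Ex f(\mP)$ and
\[\max_{k\le n}\Big|\sum_{i\le k}f(\mP_{v_i})-k\,\Ex f(\mP)\Big|=o_p(n).\]
\item $R_n:=\max_Ir(I)$ satisfies $\Pr(R_n>x)\le Ce^{-cx^2/n}$.
\item $\Pr(S_N=-j)\ge cN^{-1/2}e^{-Cj^2/N}$ if $N\ge C$, $0\le j\le cN$ and $j\equiv N\bmod\mathbf s$.
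\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition $n$ independent copies of $\mP$ on having total size $n-1$, and apply the cycle lemma \cite{Ja}. The density is at most $\sup_j\Pr(S_{\lfloor n/2\rfloor}=j)/\Pr(S_n=-1)\le C$.

(b) This follows from (a) and the law of large numbers.

(c) The sum of the outdegrees on the path to a leaf $w$ equals $\he(w)$ plus the numbers of children branching off to the left and to the right. These two numbers are bounded by the maximal depth-first queue length of the tree or of its mirror image. That maximum has the same law as its breadth-first counterpart, which is at most twice the width. (This argument is from \cite{ADJ,St20}.)

(d) Let $N'=\lfloor N/2\rfloor$ and tilt the law of $\xi$ by $e^{-\theta\xi}$. The tilted mean is $1-\sigma^2\theta+o(\theta)$. So for some $0\le\theta\le Cj/N$, the sum $S_{N'}$ has tilted mean $-j$ and tilted variance at most $CN$. The event $|S_{N'}+j|\le C\sqrt N$ then has tilted probability at least $1/2$. On this event, the density of the original law with respect to the tilted one is at least $e^{\theta S_{N'}}\ge ce^{-Cj^2/N}$. Apply the local limit theorem to the remaining $N-N'$ steps.
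\end{proof}

\subsection{The size-biased spine}
The \emph{spine} of a vertex $w$ is the list of patches of its strict ancestors, each pointed at the next vertex on the way to $w$. Let $\mP_1^*,\mP_2^*,\dots$ be independent copies of $\mP^*$, with sizes $\xi_i^*$, and put $J_k=1+\sum_{i\le k}(\xi_i^*-1)$. If $\he(w)=k$, removing the strict ancestors of $w$ leaves a forest with $n-k$ vertices. As in \cite[Sec. 3]{ADJ}, this gives for $k<n$ and any measurable set $\cB$ of spines
\begin{equation}\label{eq:spine}
\Ex\,\#\{w\in\cT_n:\he(w)=k,\ \text{spine of }w\in\cB\}
=\Ex\Big[\mathbf 1_{\cB}(\mP_1^*,\dots,\mP_k^*)\frac{f_{n-k}(J_k)}{f_n(1)}\Big].
\end{equation}

\subsection{Two deviation inequalities}
For $y>0$, set $g_y(r)=ry$ if $m=1$, and $g_y(r)=\min(r^2y,r\sqrt y)$ if $m=2$.

\begin{lemma}\label{le:mgf}
Suppose $\theta>0$ and $\Ex e^{4\theta W}\le1+y$. Then $\Ex e^{\theta\iota}\le1+\sqrt y$, and a given patch with $r$ edges satisfies $\Ex e^{\theta Z}\le e^{3g_y(r)}$.
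\end{lemma}

\begin{proof}
For $m=1$, use $\Ex e^{\theta\iota}\le(1+y)^{1/4}$. For $m=2$, the Cauchy--Schwarz inequality gives
\[
\Ex e^{\theta\iota}-1=\int_0^\infty\theta e^{\theta x}\sqrt{G(x)}\,dx
\le\Big(\int_0^\infty\theta e^{4\theta x}G(x)\,dx\int_0^\infty\theta e^{-2\theta x}dx\Big)^{1/2}\le\sqrt y .
\]
Hence $\Ex e^{\theta Z}\le e^{r\sqrt y}$, which suffices when $r\sqrt y\ge1$. Suppose $r\sqrt y<1$. By \eqref{eq:Z} we have $1-e^{-\theta Z}\le\sum_F(1-e^{-\theta W_F})$. Moreover, $Z\le W_F+\sum_{e\notin F}\iota_e$ for each $F$. Therefore
\[
\Ex e^{\theta Z}-1\le\sum_F\Ex[e^{\theta W_F}-1]\,(1+\sqrt y)^r\le3r^2y.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:seg}
Let $y>0$ and $h\ge1$. With probability at least $1-Cn^{5/2}e^{-h\sqrt y}$, every segment $I$ with $r(I)\le h$ satisfies $\sum_{u\in I}g_y(r_u)\le Chy$.
\end{lemma}

\begin{proof}
For $m=1$ this is trivial. For $m=2$, choose $\delta>0$ with $\Ex[(r^*)^2e^{\delta r^*}]<\infty$. The inequality $e^x\le1+xe^x$ gives $\Ex\exp(\delta g_y(r^*)/\sqrt y)\le e^{C_0\sqrt y}$. So a sum of at most $h$ independent copies of $g_y(r^*)$ exceeds $(C_0+1)hy/\delta$ with probability at most $e^{-h\sqrt y}$. The non-leaf vertices of $I$ number at most $h$, and their patches form the end of some spine. Now sum \eqref{eq:spine} over $k<n$, using $f_{n-k}\le1$.
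\end{proof}

\subsection{Chaining over small fringe subtrees}
For $K\ge2$, the \emph{$K$-trunk} is the set of vertices $v$ with $|\cT(v)|>n/K$. It is a subtree with fewer than $K$ leaves.

\begin{lemma}\label{le:fringe}
Suppose $\iota\le x$ almost surely. With probability at least $1-C/K$, every segment $I$ disjoint from the $K$-trunk satisfies
\[
r(I)\le CK^{-1/4}\sqrt n\qquad\text{and}\qquad Z(I)\le C\big(x+A_n+K^{-1/8}\sqrt n\,\Ex W\big).
\]
\end{lemma}

\begin{proof}
We may assume $\Ex W>0$. Put $K_i=K^{2^i}$ for $i\ge0$. The complement of the trunk is the union of the \emph{layers} $\{v:n/K_i^2<|\cT(v)|\le n/K_i\}$ with $K_i\le n$. Fix one layer and write $k=K_i$ and $h=k^{-1/4}\sqrt n\ge n^{1/4}$. The vertices of the layer with no child in the layer have disjoint fringe subtrees. So the layer has fewer than $k^2$ maximal segments.

Let $n_j$ be the sizes of the maximal fringe subtrees with at most $n/k$ vertices. By the branching property and Lemma~\ref{le:tree}(c), the conditional probability that one of them contains a segment with $r(I)>h$ is at most
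\[
\sum_jCe^{-ch^2/n_j}\le C\sum_j(n_j/h^2)^4\le Cn(n/k)^3h^{-8}=C/k .
\]
We also apply Lemma~\ref{le:seg} with $y=1/h$. Outside an event of probability $C/k$, every segment $I$ of the layer then satisfies
\begin{equation}\label{eq:good}
r(I)\le h,\qquad\sum_{u\in I}g_{1/h}(r_u)\le C,\qquad\sum_{u\in I}r_u^m\le Ch .
\end{equation}
For $m=2$, the third bound holds because the second forces $r_u\le C\sqrt h$.

Condition on a map for which \eqref{eq:good} holds, and set
\[
a=Q(n^{-1/2}k^{-4})+k^{-1/8}\sqrt n\,\Ex W,\qquad\theta=\frac{\log k}{32a}.
\]
The layer contains an $a$-large patch with probability at most $Ck^2hG(a)\le C/k$. So we may truncate its link-weights at $a$. By convexity,
\[
\Ex e^{4\theta(W\wedge a)}-1\le e^{4\theta a}\,\Ex W/a\le k^{1/4}n^{-1/2}=1/h .
\]
Lemma~\ref{le:mgf} and \eqref{eq:good} give $\Ex[e^{\theta Z(I)}\mid\bM_n]\le C$ for the truncated weights. Hence $Z(I)>96a$ has probability at most $Ck^{-3}$. By a union bound, all segments of the layer satisfy $Z(I)\le96a$ outside an event of probability $C/k$.

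It remains to sum over the layers. For each fixed $\beta>0$ we have $\sum_iK_i^{-\beta}=O(K^{-\beta})$. Let $j(i)$ be the largest integer $j$ with $K_i^4\le n^{2^{-j}}$. These integers are distinct and lie in $[-2,\log_2\log_2n]$. Since $Q$ is non-increasing and at most $x$,
\[
\sum_iQ(n^{-1/2}K_i^{-4})\le\sum_iQ\big(n^{-1/2-2^{-j(i)}}\big)\le4x+A_n.\qedhere
\]
\end{proof}

\subsection{Well-separated vertices}
We now show that the contribution $A_n$ is attained in many places at once. A \emph{$(q,s)$-target} is a gate $v$ with $U_v<q$ and $s<|\cT(v)|\le2s$. It satisfies $W_v\ge Q(q)$. A target is \emph{maximal} if no strict ancestor of it is a target. The branching property applies to the maximal targets.

\begin{lemma}\label{le:target}
Let $s$ be an integer with $C\le s\le cn$, and let $q\sqrt s\le c$. Then $\cT_n$ has fewer than $\ell$ maximal $(q,s)$-targets with probability at most $C\exp(\ell-cqn/\sqrt s)$.
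\end{lemma}

\begin{proof}
Let $\cA$ be the set of decorated trees with root patch $B_0$ in which the child $v_0$ of the root is the only target and all other children of the root are leaves. If we drop the word ``only'', then $\cT$ has these properties with probability at least $cq/\sqrt s$, by \eqref{eq:dwass}. Any further targets lie on a single segment of $\cT(v_0)$, because their fringe subtrees contain more than half of it. By the height bound, their conditional expected number is at most $Cq\sqrt s\le1/2$. Hence $\Pr(\cT\in\cA)\ge cq/\sqrt s$.

Trees in $\cA$ have between $s+1$ and $3s$ vertices. Take a string of $4s$ independent copies of $\mP$. For $1\le i\le s$, consider the event that the depth-first list of a tree in $\cA$ starts at position $i$. These events are disjoint, since otherwise one tree in $\cA$ would be a proper fringe subtree of another, which would then have two targets. So one of them occurs with probability at least $cq\sqrt s$.

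The first half of the sequence in Lemma~\ref{le:tree}(a) contains at least $n/(16s)$ disjoint strings of length $4s$. Successful strings give pairwise incomparable targets, and no target is an ancestor of two of them. Under the product law, the number $X$ of successes is binomial with mean at least $cqn/\sqrt s$. Finally, $\Pr(X<\ell)\le e^\ell\,\Ex e^{-X}\le e^{\ell-\Ex X/2}$.
\end{proof}

The doubly exponential scales in the next proof resemble those used for explosion of branching random walks in \cite{ADGO}.

\begin{lemma}\label{le:pack}
For each $\ell\ge2$ there is a constant $C_\ell$ such that the following holds for all $n\ge C_\ell$ and all laws of $\iota$. With probability at least $1/2$, the map $\bM_n$ has $\ell$ vertices with mutual distances at least $A_n/2-C_\ell\,Q(n^{-3/4})$.
\end{lemma}

\begin{proof}
Let $K$ be large in terms of $\ell$, and let $n\ge K^8$. Put $k_i=K^{4^i}$. For the indices $i\ge0$ with $k_{i+1}\le\sqrt n$, put
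\[
s_i=\lceil n/k_{i+1}\rceil,\qquad q_i=(nk_i)^{-1/2}.
\]
If $N\ge n/k_i$, then
\[
\sqrt n\le s_i\le2Nk_i^{-3},\qquad q_i\sqrt{s_i}\le2k_i^{-5/2},\qquad q_iN/\sqrt{s_i}\ge\sqrt{k_i/2}.
\]
So Lemma~\ref{le:target} applies to $\cT_N$ with parameters $(q_i,s_i)$. Choose the first $\ell$ maximal $(q_0,s_0)$-targets of $\cT_n$ in depth-first order. In the fringe subtree of each, choose the first maximal $(q_1,s_1)$-target, and continue in this way through all indices $i$. By the branching property, the procedure fails with probability at most
\[
Ce^{\ell-c\sqrt K}+C\ell\sum_{i\ge1}e^{-c\sqrt{k_i}}\le1/2 .
\]
If it succeeds, then by \eqref{eq:gates} the $\ell$ final vertices have mutual distances at least $\sum_iQ(q_i)$.

Every summand of $A_n$ is at most $Q(n^{-3/4})$. Discard those with $j\le5$ or $n^{2^{-j}}\le\sqrt K$; their number is bounded in terms of $K$. For each remaining $j$ there is an $i\ge1$ with $\sqrt{k_{i-1}}<n^{2^{-j}}\le\sqrt{k_i}$. Then $k_{i+1}=k_{i-1}^{16}\le\sqrt n$, and the $j$th summand is at most $Q(q_i)$. Each $i$ arises from at most two values of $j$. Hence $A_n\le2\sum_iQ(q_i)+2C_\ell\,Q(n^{-3/4})$.
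\end{proof}

\subsection{The tail-bounds for the diameter}

\begin{proof}[Proof of Theorem~\ref{te:tail}]
\emph{Upper bound.} By scaling and right-continuity, it suffices to show for $t\ge4$ that $\Pr(Y_n>1)\le e^{-t}$ implies $\Pr(\Di_n>C)\le Ce^{-t}$. Put $\ell=\min(n,\lfloor\sqrt{nt/2}\rfloor)$, so that $\Pr(L_n\ge\ell)\ge e^{-t/2}$. The assumption gives
\[
A_n\le1,\qquad nG(1)\le2e^{-t},\qquad\Pr(\Sigma_\ell>1)\le e^{-t/2}.
\]
By Lemma~\ref{le:tree}(b), some patch is $1$-large with probability at most $CnG(1)\le Ce^{-t}$. In view of \eqref{eq:DZ}, we may therefore truncate the link-weights at $1$. It remains to show that $\max_IZ(I)\le C$ outside an event of probability $Ce^{-t}$.

As now $W\le1$, restarting the sum when it first exceeds $1$ (the argument of Hoffmann-J{\o}rgensen) gives $\Pr(\Sigma_\ell>2k)\le e^{-kt/2}$ for all integers $k\ge0$. With $\theta=t/32$ we obtain
\begin{equation}\label{eq:mgfW}
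(\Ex e^{4\theta W})^\ell=\Ex e^{t\Sigma_\ell/8}\le\sum_{k\ge0}e^{(k+1)t/4-kt/2}\le e^{t/2}.
\end{equation}
By Jensen's inequality, $\Ex W\le4/\ell\le C/\sqrt n$.

Suppose first that $t\ge2n$, so that $\ell=n$. Let $X$ be the sum of all link-weights of $\bM_n$, of which there are at most $2n$. Lemma~\ref{le:mgf} with $y=\Ex e^{4\theta W}-1$ gives
\[
\Ex e^{\theta X}\le(1+\sqrt y)^{2n}\le2^n(1+y)^n\le e^t .
\]
Hence $\Pr(X>64)\le e^{-t}$, as required.

Suppose now that $t<2n$. By \eqref{eq:mgfW} we have $\Ex e^{4\theta W}\le1+y$ with $y=C_1\sqrt{t/n}$, for a constant $C_1\ge1$. Put $h=C_2\sqrt{nt}$, with $C_2$ so large that $\Pr(R_n>h)\le Ce^{-t}$ and $h\sqrt y\ge t+n^{1/4}$. By Lemmas~\ref{le:mgf} and \ref{le:seg}, outside an event of probability $Ce^{-t}$ all segments satisfy
\[
\Ex[e^{\theta Z(I)}\mid\bM_n]\le e^{Chy}\le e^{C_3t}.
\]
The $e^t$-trunk has fewer than $e^t$ maximal segments. So, with conditional probability at least $1-e^{-t}$, all of them have $Z(I)\le32(C_3+2)$. Lemma~\ref{le:fringe} with $K=e^t$ and $x=1$ handles the segments outside the trunk. Every segment is the union of at most one segment of each kind, which proves the upper bound.

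\emph{Lower bound.} For each fixed $n$, the map has a vertex of degree $m$ with positive probability, so $\Pr(\Di_n>x)\ge c_nG(x)$. Also $\Pr(Y_n>C_nx)\le C_nG(x)$, because $Q(u)>x$ implies $G(x)>u$. Here $c_n$ and $C_n$ do not depend on the law of $\iota$. We may thus assume that $n$ is large, and we treat the three summands of $Y_n$ in turn.

By Lemma~\ref{le:tree}(b), there are at least $cn$ gates with probability at least $1/2$. Hence \eqref{eq:gates} gives
\begin{equation}\label{eq:low1}
\Pr(\Di_n>x)\ge c\min(1,nG(x))\ge c\,\Pr\big(\max_{i\le n}W_i>x\big).
\end{equation}

By Lemma~\ref{le:target} with constant $s$, we have $\Di_n\ge Q(n^{-3/4})$ with probability at least $1/2$. One of the numbers $Q(n^{-3/4})$ and $A_n/2-C_2Q(n^{-3/4})$ is at least $cA_n$, where $C_2$ is now the constant of Lemma~\ref{le:pack} for $\ell=2$. That lemma therefore yields
\begin{equation}\label{eq:low2}
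\Pr(\Di_n\ge cA_n)\ge1/2 .
\end{equation}

Let $\Gamma_n$ be the maximal number of gates on a segment, and let $p_0=\Pr(\mP=B_0)$. For $\sqrt n\le k\le cn$, let $\cB$ be the set of spines of length $k$ with $\sigma^2k/2\le J_k\le2\sigma^2k$ and at least $p_0k/2$ entries equal to $(B_0,v_0)$. By the law of large numbers, $(\mP_1^*,\dots,\mP_k^*)\in\cB$ with probability at least $1/2$. Note that $J_k\equiv n-k\bmod\mathbf s$. By \eqref{eq:dwass} and Lemma~\ref{le:tree}(d), the expectation in \eqref{eq:spine} is at least $c\sqrt n\,e^{-Ck^2/n}$. Summing over $h\le k\le2h$ and dividing by $n$, we get
\[
\Pr(\Gamma_n\ge p_0h/2)\ge ce^{-Ch^2/n}\qquad\text{for }\sqrt n\le h\le cn .
\]
Take $h=\max(\sqrt n,\delta k)$ with a small constant $\delta$. This gives an integer constant $a$ with $\Pr(a\Gamma_n\ge k)\ge c\,\Pr(L_n\ge k)$ for all $k$. Since $\Pr(\Sigma_k>ax)$ is non-decreasing in $k$, we obtain, with $(W_i)$ independent of $\Gamma_n$,
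\begin{equation}\label{eq:low3}
\Pr(\Sigma_{L_n}>ax)\le C\,\Pr(\Sigma_{a\Gamma_n}>ax)\le Ca\,\Pr(\Sigma_{\Gamma_n}>x)\le Ca\,\Pr(\Di_n>x).
\end{equation}
The last step uses \eqref{eq:gates}. Together, \eqref{eq:low1}--\eqref{eq:low3} give the lower bound.
\end{proof}

\subsection{The scaling limits}
We write $W^{(n)}$ for the variable $W$ associated with the $n$th law. Let $Z^*$ be the value of $Z$ in $\mP^*$. Considering the event $\mP^*=(B_0,v_0)$ and using \eqref{eq:Z}, we see that for every law
\begin{equation}\label{eq:etaW}
c\,\Ex[W\wedge x]\le\Ex[\eta\wedge x]\le\Ex[Z^*\wedge x]\le C\,\Ex[W\wedge x].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{te:limit}]
\emph{Sufficiency.} Assume (i)--(iii). In this part, constants may also depend on $b$. Fix $K\ge2$, and fix $\eps\in(0,1)$ that is not an atom of $\Lambda$. Trunk will mean $K$-trunk. An edge is \emph{heavy} if its link-weight exceeds $\eps$.

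Call $v$ a \emph{base} if $\mP_v$ has exactly $m$ heavy edges and their deletion disconnects $\mP_v$. List the bases as $p_1,\dots,p_k$. Let $t_in$ be the depth-first index of $p_i$, and let $x_i$ be the smallest of its $m$ heavy link-weights. Let $\cX_n^\eps$ be the space $(\cT_n,bn^{-1/2}d_{\cT_n})$ with an extra point $z_i$ attached at distance $x_i$ to each $p_i$. Let $\cX^\eps$ be $\cX(b,\Lambda)$ without the tips with $x_i\le\eps$. We prove four claims.
\begin{enumerate}
\item With high probability, all trunk vertices $u,v$ satisfy $Z_u\le\eps$ and
\[|d(u,v)-bn^{-1/2}d_{\cT_n}(u,v)|\le6\eps.\]
\item With high probability, no patch has more than $m$ heavy edges, and the vertices with $\eps$-large patches are pairwise incomparable.
\item $\cX_n^\eps\to\cX^\eps$ in distribution.
\item $d_{\mathrm{GH}}((\bM_n,d),\cX_n^\eps)\le C(\eps+K^{-1/8})$ with probability at least $1-C/K-o(1)$.
\end{enumerate}
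Since $d_{\mathrm{GH}}(\cX^\eps,\cX(b,\Lambda))\le\eps$, the convergence follows from (3) and (4) by letting $\eps\to0$ and $K\to\infty$.

For claim (1), note that $\sqrt n\,\Ex[W^{(n)}\wedge1]\le C$ for large $n$, by (ii) and \eqref{eq:etaW}. For $0<\delta<1$, \eqref{eq:Z} gives
\[
\sqrt n\,\Pr(Z^*>\delta\mid r^*)\le(r^*)^m\min\big\{\sqrt n\,G_n(\delta/(r^*)^m),\ C/\delta\big\}.
\]
By (i) and dominated convergence, $\sqrt n\,\Pr(Z^*>\delta)\to0$. As $\eta_n\le Z^*$, it follows that $\sqrt n\,\Ex[(\eta_n\wedge1)^2]\to0$.

Call a spine \emph{bad} if one of its patches has $Z>\eps$, or if for some $j$ the root-to-mark distances in its first $j$ patches have a sum that differs from $bj/\sqrt n$ by more than $\eps$. Fix $R\ge1$. By the preceding estimates, (ii) and Kolmogorov's maximal inequality, $(\mP_1^*,\dots,\mP^*_{\lfloor R\sqrt n\rfloor})$ is bad with probability $o(1)$. A spine with at most $R\sqrt n$ edges in total has length $j\le R\sqrt n$, and $f_{n-j}(J_j)/f_n(1)\le CR\sqrt n$ by \eqref{eq:dwass}. By \eqref{eq:spine}, the expected number of vertices with such a bad spine is $o(n)$. As $R$ is arbitrary, Lemma~\ref{le:tree}(c) shows that only $o_p(n)$ vertices have a bad spine.

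If a trunk vertex $u$ had $Z_u>\eps$ or $|d(o,u)-b\,\he(u)/\sqrt n|>\eps$, then all its strict descendants, more than $n/K-1$ vertices, would have bad spines. So with high probability there is no such $u$. If $w$ is the last common ancestor of $u$ and $v$, then
\[
|d(u,v)-d(o,u)-d(o,v)+2d(o,w)|\le2Z_w .
\]
Claim (1) follows.

For claim (2), let $\rho_n=G_n(\eps)^{1/m}=O(n^{-1/m})$ be the probability that an edge is heavy. Lemma~\ref{le:tree}(b) gives $\sum_vr_v^{m+1}=O_p(n)$, and so $\max_vr_v^{m-1}=O_p(n^{1/3})$. Given $\bM_n$, the claim fails with probability at most
\[
\rho_n^{m+1}\sum_vr_v^{m+1}+G_n(\eps)^2\,R_n\max_ur_u^{m-1}\sum_vr_v^m=O_p(n^{-1/m})+O_p(n^{-1/6}).
\]

For claim (3), let $c_v\le r_v^m$ be the number of disconnecting sets of $m$ edges in $\mP_v$. Given $\bM_n$, the vertices are bases independently, with probabilities $c_vG_n(\eps)(1-\rho_n)^{r_v-m}$. The $x_i$ are independent copies of $W^{(n)}$ conditioned to exceed $\eps$. Omitting the factors $(1-\rho_n)^{r_v-m}$ changes the sum of the probabilities by at most $\rho_n^{m+1}\sum_vr_v^{m+1}=o_p(1)$. By Lemma~\ref{le:tree}(b), the measure $n^{-1}\sum_jc_{v_j}\delta_{j/n}$ converges in probability to $\gamma\,dt$.

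Together with (i), this shows that the conditional law of $\sum_i\delta_{(t_i,x_i)}$ given $\bM_n$ converges in probability to that of a Poisson process with intensity $\gamma\,dt\,\Lambda(dx)$ on $[0,1]\times(\eps,\infty)$. So the point process converges jointly with \eqref{eq:height}, and the two limits are independent. Up to a bounded error, the height process determines $d_{\cT_n}$ by the same formula by which $\mathsf e$ determines the metric of $\CRT$. Claim (3) follows.

For claim (4), work on the events of claims (1) and (2). No trunk vertex has an $\eps$-large patch. Let $\pi u$ be the last ancestor of $u$ in the trunk, and let $Z^\eps$ be the value of $Z$ after truncating the link-weights at $\eps$. Apply Lemma~\ref{le:fringe} to the truncated weights and use (iii). Outside an event of probability $C/K$, and for large $n$, all vertices $u$ satisfy
\[
Z^\eps(\text{segment from $\pi u$ to $u$})\le\Delta:=C(\eps+K^{-1/8}),\qquad bn^{-1/2}d_{\cT_n}(u,\pi u)\le\Delta .
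\]

If $v$ is not a base, then deleting at most $m$ heavy edges, or the $m-1$ heaviest edges, shows that $\mP_v$ has diameter at most $Z_v^\eps$ for the original weights. If $v=p_i$, then deleting the heavy edges splits $\mP_v$ into two components, and each heavy edge joins them. Distances within a component are at most $Z_v^\eps$, and distances between the components are at most $x_i+Z_v^\eps$.

Let $\cV_i$ be the set of vertices separated from $o$ by the heavy edges of $\mP_{p_i}$. These sets are disjoint, and $\pi$ equals $\pi p_i$ on $\cV_i$. Let $\cV_0$ consist of all other vertices, and put $x_0=0$. We have shown that $d(u,\pi u)\le x_i+\Delta$ for $u\in\cV_i$, $i\ge0$, and that $\cV_i$ has diameter at most $2\Delta$ for $i\ge1$. Conversely, a path leaving $\cV_i$ with $i\ge1$ uses an edge of weight at least $x_i$. That edge ends in a vertex $u'\in\cV_0$ with $\pi u'=\pi p_i$. Hence, for $u\in\cV_i$ and $v\in\cV_j$,
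\[
\big|d(u,v)-d(\pi u,\pi v)-(x_i+x_j)\mathbf 1_{i\ne j}\big|\le2\Delta .
\]
By claim (1), we may replace $d(\pi u,\pi v)$ by $bn^{-1/2}d_{\cT_n}(\pi u,\pi v)$ at a cost of $6\eps$.

The resulting approximation also holds in $\cX_n^\eps$, if tree vertices have index $0$, and $z_i$ has index $i$ and projection $\pi p_i$. The same pairs of projection and index occur in both spaces. Matching points with equal pairs gives a correspondence with distortion at most $4\Delta+6\eps$. This proves claim (4).

\emph{Necessity.} Suppose that $(\bM_n,d)$ converges in distribution. By tightness and Gromov's compactness criterion, $\Di_n$ is tight. Moreover, for each $\eps>0$ there is an $\ell$ such that, for all $n$, the map has $\ell$ vertices with mutual distances at least $\eps$ with probability less than $1/2$.

Suppose $nG_n(\eps)\to\infty$ along a subsequence. Then Lemma~\ref{le:target}, with constant $s$ and $q=\min(G_n(\eps),n^{-3/4})$, gives such vertices with high probability. So $nG_n(\eps)$ is bounded for every $\eps>0$. In particular $Q_n(n^{-3/4})\to0$. Lemma~\ref{le:pack} now gives $\limsup A_n\le2\eps$ for every $\eps$, which is (iii).

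By Theorem~\ref{te:tail}, $Y_n$ is tight. This gives $\limsup_nnG_n(x)\to0$ as $x\to\infty$. It also shows that the sum of $\lceil\sqrt n\rceil$ independent copies of $W^{(n)}\wedge1$ is tight. The variance of this sum is at most its mean, so the mean is bounded. By \eqref{eq:etaW}, $\sqrt n\,\Ex[\eta_n\wedge1]$ is bounded.

Thus every subsequence has a further subsequence along which (i) and (ii) hold for some $(b,\Lambda)$. Along it, the limit is $\cX(b,\Lambda)$ by the first part. It remains to check that the law of this space determines $b$ and $\Lambda$. The space is uncountable exactly when $b>0$. In that case its non-isolated points form $(2b/\sigma)\CRT$, and the $x_i$ are the distances from the isolated points to this set. If $b=0$ and there are at least two tips, the centre is the only point lying strictly between two others, and the $x_i$ are the distances to it. If there is one tip, $x_1$ is the diameter. In all cases we recover $b$ and the Poisson process $(x_i)$, and hence $\Lambda$.
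\end{proof}

\section{Applications and examples}

\subsection{Link-weights with a fixed law}

\begin{proof}[Proof of Corollary~\ref{co:fixed}]
We apply Theorem~\ref{te:limit} to $\iota/a_n$. Put $V(x)=\Ex[W\wedge x]=\int_0^xG(u)\,du$. By \eqref{eq:etaW}, the quantity in (ii) has the same order as $\sqrt n\,V(a_n)/a_n$. Note that $A_n\le Q(n^{-3/4})\log_2\log_2n$. Constants may now depend on $\iota$.

In case (a) we have $\Ex\eta<\infty$ and $Q(u)\le Cu^{-1/2}$, so (i)--(iii) hold. In case (b), regular variation gives (i) and $Q(u)=u^{-1/\alpha+o(1)}$, and hence (iii). For $\alpha<2$ we have
\[
\sqrt n\,V(a_n)/a_n\le n^{1/2-\min(1,1/\alpha)+o(1)}\to0 .
\]
For $\alpha=2$, the function $V$ is bounded and $a_n/\sqrt n\to\infty$. So (ii) holds with $b=0$.

Conversely, suppose (i) and (ii) hold with $(b,\Lambda)\ne(0,0)$. Then (i) forces $a_n\to\infty$. We first note that if $V$ is bounded and $b>0$, then (ii) gives $a_n\sim\sqrt n\,\Ex\eta/b$.

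If $\Lambda\neq0$, then (i) implies that $G$ varies regularly with some index $-\alpha<0$, and that $\Lambda(x,\infty)$ is a multiple of $x^{-\alpha}$; see \cite[Sec. VIII.8, Lem. 3]{Fe}. If $a_n/\sqrt n\to\infty$, then $nG(\sqrt n)\to\infty$ and we are in case (b). Otherwise $a_n=O(\sqrt n)$ along a subsequence. Then (ii) shows that $V$ is bounded and $b>0$, and (i) gives case (a) with $\lambda>0$.

If $\Lambda=0$, then $b>0$. For large $x$, let $n$ be maximal with $a_n\le x$. Since $V(x)/x$ is non-increasing,
\[
G(x)\le G(a_n)\le\frac1n\le C\Big(\frac{V(a_{n+\mathbf s})}{a_{n+\mathbf s}}\Big)^2\le C\Big(\frac{V(x)}x\Big)^2 .
\]
As $V'=G$ almost everywhere, integration gives $1/V(x)-1/V(\infty)\le C/x$. Because $V(x)=o(x)$, this forces $V(\infty)<\infty$. Now (i) gives case (a) with $\lambda=0$. The limit is a multiple of the CRT only when $\Lambda=0$, so the criterion for the CRT follows as well.

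For the moments, Theorem~\ref{te:tail} gives $\Ex\Di_n^p=\infty$ when $\Ex W^p=\infty$. It also reduces the remaining claim to the uniform integrability of $(Y_n/\sqrt n)^p$ for $p\ge1$ with $\Ex W^p<\infty$. We have $A_n=o(\sqrt n)$. The family $(\Sigma_k/k)^p$ is uniformly integrable, and $L_n/\sqrt n$ is independent of it and uniformly sub-Gaussian. For the maximum, use $\Pr(\max_{i\le n}W_i>x\sqrt n)\le Cx^{-2}$ if $p<2$, and $n^{1-p/2}\,\Ex[W^p;W>\sqrt n]\to0$ if $p\ge2$.
\end{proof}

\subsection{Unrestricted, bipartite and bridgeless maps}
For $m=1$, the constant $\gamma$ is the expected number of single-edge blocks in $\mP$. In a uniform model this equals $\tau\phi(\tau)$. Using the constants computed in \cite[Sec. 4]{St17}, we get $\sigma^2=18$ and $\gamma=2/9$ for all outerplanar maps. For bipartite outerplanar maps we get $\sigma^2=9(\sqrt3-1)$ and $\gamma=2(\sqrt3-1)/3$. In both classes, the CRT arises exactly when $\Pr(\iota>x)=o(x^{-2})$.

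For uniform bridgeless outerplanar maps, the block series is $(1-3z-\sqrt{1-6z+z^2})/4$. At its singularity it is less than $1$ and has infinite derivative. So $\nu=\infty$ and $m=2$. Here the CRT arises exactly when $\Pr(\iota>x)=o(1/x)$, which allows link-weights with infinite mean.

\subsection{Bridgeless maps with $\nu=1$}\label{sec:counter}
Give the chordless cycle with $k+1\ge3$ vertices the $\omega$-weight $\beta k^{-4}$, and give all other blocks weight zero. Choose $\beta$ so that $\nu=1$. Then $m=2$, $\tau=1$, and $\Ex\xi^p<\infty$ for all $p<3$.

Let $\iota\in\{0,1\}$ with $\Pr(\iota=1)=n^{-1/4}$. Then $Y_n=O_p(\log\log n)$. The patch $\mP$ is a single cycle of length at least $n^{0.32}$ with probability at least $cn^{-0.96}$. By Lemma~\ref{le:tree}(a), with high probability $\bM_n$ has such a block. Two opposite vertices on it give $\Di_n\ge cn^{0.07}$ with high probability. So the upper bound of Theorem~\ref{te:tail} fails.

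Moreover,
\[
\Ex[Z^*\mid r^*]\le\min\big((r^*)^2n^{-1/2},\,r^*n^{-1/4}\big)\le(r^*)^{1.9}n^{-0.475},
\]
so $\sqrt n\,\Ex\eta=O(n^{0.025})$. The link-weights $n^{-0.05}\iota$ therefore satisfy (i)--(iii) with $b=0$ and $\Lambda=0$, while the diameter tends to infinity in probability. So Theorem~\ref{te:limit} fails too.

\begin{thebibliography}{ADGM25}
\bibitem[ADJ13]{ADJ} L. Addario-Berry, L. Devroye and S. Janson. Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson trees. \emph{Ann. Probab.} 41, 2013.
\bibitem[ADGM25]{ADGM} L. Addario-Berry, S. Donderwinkel, C. Goldschmidt and R. Mitchell. Discrete snakes with globally centered displacements. arXiv:2505.21823.
\bibitem[Ald93]{Al} D. Aldous. The continuum random tree III. \emph{Ann. Probab.} 21, 1993.
\bibitem[ADGO13]{ADGO} O. Amini, L. Devroye, S. Griffiths and N. Olver. On explosions in heavy-tailed branching random walks. \emph{Ann. Probab.} 41, 2013.
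\bibitem[BGH05]{BGH} N. Bonichon, C. Gavoille and N. Hanusse. Canonical decomposition of outerplanar maps and application to enumeration, coding and generation. \emph{J. Graph Algorithms Appl.} 9, 2005.
\bibitem[Car16]{Ca} A. Caraceni. The scaling limit of random outerplanar maps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.
\bibitem[Duq03]{Du} T. Duquesne. A limit theorem for the contour process of conditioned Galton--Watson trees. \emph{Ann. Probab.} 31, 2003.
\bibitem[DKW91]{DKW} R. Durrett, H. Kesten and E. Waymire. On weighted heights of random trees. \emph{J. Theoret. Probab.} 4, 1991.
\bibitem[Fel71]{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem[Jan12]{Ja} S. Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9, 2012.
\bibitem[JM05]{JM} S. Janson and J.-F. Marckert. Convergence of discrete snakes. \emph{J. Theoret. Probab.} 18, 2005.
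\bibitem[Mar18]{Ma} C. Marzouk. Scaling limits of discrete snakes with stable branching. arXiv:1802.08137.
\bibitem[SS17]{SS} S. \"O. Stef\'ansson and B. Stufler. Geometry of large Boltzmann outerplanar maps. arXiv:1710.04460.
\bibitem[Stu17]{St17} B. Stufler. Scaling limits of random outerplanar maps with independent link-weights. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017. arXiv:1505.07600.
\bibitem[Stu20]{St20} B. Stufler. Limits of random tree-like discrete structures. \emph{Probab. Surv.} 17, 2020.
\bibitem[Stu26]{St26} B. Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063.
\end{thebibliography}

\end{document}
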